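\documentclass[preprint,10pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Arbitrary Bifurcation Diagrams of Periodic Orbits for a Delay Differential Equation with Sigmoid Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic orbits of
\[
\dot x(t)=-\mu x(t)\pm Kf(x(t-1)),
\]
where $f$ is a bounded increasing function that satisfies the convexity condition of Cao, Krisztin and Walther. If $f$ is odd and the feedback is positive, then a theorem of Krisztin and Walther allows at most one periodic orbit of each frequency.

We prove that oddness cannot be omitted, and that without it the branches of periodic orbits can follow any prescribed continuous curve with any given accuracy. In particular, a sigmoid with a single inflection point can produce arbitrarily many folds and arbitrarily many periodic orbits of the same frequency class. This happens for every $\mu\ge0$, for both signs of the feedback, and in every frequency class except the one covered by Cao's uniqueness theorem.
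\end{abstract}

\end{frontmatter}

\section{Introduction}

Delay differential equations with monotone feedback have an extensive theory, see the monograph \cite{KWW} and the surveys \cite{Krisztin-survey,Walther}. The standard example is
\begin{equation}\label{Eq}
\dot x(t)=-\mu x(t)+\eta Kf(x(t-1)),
\end{equation}
where $f$ is increasing, $\mu\ge0$, $K>0$, and $\eta\in\{1,-1\}$ is the sign of the feedback. By the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell \cite{MPS2}, the limit set of a bounded solution is either a periodic orbit or consists of equilibria and connecting orbits. It is therefore a basic problem to count the periodic orbits and to explain how they are created. Guzsv\'any and Vas \cite{GV} verified that two of them can be created far from the equilibria, in a saddle-node bifurcation. Their nonlinearity has two steep ramps, like the one in \cite{Krisztin-Vas}, and the configurations of periodic orbits in \cite{Vas} are built from several ramps.

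For a single sigmoid, the known results suggest a much simpler picture. They rest on a convexity condition, which we adopt in the following form.
\begin{itemize}
\item[(H)] $f\in C^\infty(\R,\R)$ is bounded, $f(0)=0$, $f'>0$, and $h(\xi)=\xi f'(\xi)/f(\xi)$ is strictly increasing on $(-\infty,0)$ and strictly decreasing on $(0,\infty)$.
\end{itemize}
Typical examples are $\tanh$ and $\arctan$. Under (H) we have $h<1$ and $\xi f''=(h-1)f'+h'f<0$ for $\xi\ne0$. So $f$ is convex on $(-\infty,0)$ and concave on $(0,\infty)$, and \eqref{Eq} has at most three equilibria.

Cao \cite{Cao} used the condition on $h$ to prove the uniqueness of the slowly oscillating periodic orbit for $\eta=-1$. He needed no symmetry. Krisztin and Walther \cite{KW} proved for $\eta=1$ that each frequency class contains at most one periodic orbit, provided that $f$ is also odd. With the help of this result they identified the global attractor as the closure of the unstable set of $0$ when that set is three-dimensional. Oddness is also assumed in the later works \cite{Krisztin-Fields,Garab-Krisztin}, and the description of the branches in \cite{LN1} relies on a related symmetry. Without symmetry, L\'opez-Nieto \cite{LN2} showed that the branches obtained by varying the delay are parametrized by the amplitude, which leaves their shape undetermined. As far as we know, it has not been decided whether the uniqueness theorem of Krisztin and Walther holds without oddness.

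We show that it does not, and that (H) alone allows the branches to take essentially any shape.

We use the phase space $C=C([-1,0],\R)$ and the segments $x_t(s)=x(t+s)$, $-1\le s\le0$. The \emph{amplitude} of a periodic solution $p$ is $\|p\|=\max|p|$. Let $n\ge1$ be an integer. We say that a $T$-periodic solution $p$ is of \emph{type} $n$ if it has exactly two zeros in $[0,T)$, it changes sign at both, and
\begin{equation}\label{type}
0<\sigma:=\eta(nT-1)<\min\{\ell_+,\ell_-\}.
\end{equation}
Here $\ell_+$ and $\ell_-$ are the lengths of the maximal intervals on which $p>0$ and $p<0$, respectively. Then $T$ is the minimal period. For $\eta=1$, the segments of $p$ have $2n-1$ or $2n$ sign changes, so they lie in the level set $V=2n$ of the discrete Lyapunov functional of \cite{MPS1}. These level sets are the frequency classes of \cite{KW}. For $\eta=-1$, the segments have $2n$ or $2n+1$ sign changes, and $n=0$ would correspond to Cao's slowly oscillating solutions.

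\begin{thm}[Arbitrary bifurcation diagrams]\label{main}
Let $\mu\ge0$, $N\in\mathbb N$, $\delta\in(0,1)$, and let $\gamma\colon[0,1]\to(0,\infty)$ be continuous. There exist a function $f$ satisfying (H) and a continuous, strictly increasing function $A\colon[0,1]\to(0,\infty)$ such that the following hold for both values of $\eta$ and for all $n\in\{1,\dots,N\}$.

(i) If \eqref{Eq} has a periodic solution of type $n$ with amplitude $A(s)$, then
\[
\left|\frac{K}{n\gamma(s)}-1\right|<\delta.
\]

(ii) A connected set of periodic solutions of type $n$, completed by a Hopf bifurcation point of the zero solution, contains solutions of every positive amplitude.

(iii) If $0\le s_1<s_2\le1$ and
\[
(1+\delta)\,n\min\{\gamma(s_1),\gamma(s_2)\}\le K\le(1-\delta)\,n\max\{\gamma(s_1),\gamma(s_2)\},
\]
then \eqref{Eq} has a periodic solution of type $n$ with amplitude in $(A(s_1),A(s_2))$.
\end{thm}

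The topology meant in (ii) is specified in Section 5. By choosing an oscillating $\gamma$ we obtain the next result. The unstable set $W^u(0)$ consists of the segments of those solutions $x\colon\R\to\R$ for which $x(t)\to0$ as $t\to-\infty$.

\begin{cor}\label{cor}
Let $\mu\ge0$, $N\in\mathbb N$ and $\delta\in(0,1)$. There exist a function $f$ satisfying (H) and disjoint open intervals $I_1,\dots,I_N\subset(0,\infty)$ with the following properties.

(i) For both values of $\eta$ and all $n,j\in\{1,\dots,N\}$, there is $K^*\in(0,1/2)$ such that the number of periodic orbits of type $n$ with amplitude in $I_j$ is zero for $K<K^*$, at least one for $K=K^*$, and at least two for $K\in[(1+\delta)K^*,1]$.

(ii) For $K=1$ there are at least $2N$ periodic orbits of each of the types $1,\dots,N$.

(iii) If $K=1$ and $\eta=1$, then there is a periodic orbit that is not contained in the closure of $W^u(0)$. Hence, for $\mu>0$, this closure is not the global attractor.
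\end{cor}

Thus the slowly oscillating solutions under negative feedback form the only frequency class in which (H) implies uniqueness.

The mechanism is visible in the piecewise linear equation whose feedback has slope $\kappa$ on the negative half-line and slope $r\kappa$ on the positive one. This is a delay analogue of the problems with jumping nonlinearities of Fu\v{c}\'ik \cite{Fucik}. For large $r$, the steep side magnifies an oscillation by a factor of order $r$. The other side has to remove this factor within one period, and it does so at a rate close to $e\kappa$. The period is close to $1/n$, so a periodic solution requires
\[
\kappa\approx\frac ne\log r .
\]
Consequently, lowering the smaller slope of $f$ raises the required value of $K$, whereas lowering the larger slope reduces it. Hypothesis (H) forces both slopes to decrease as the amplitude grows, but it lets us choose the ratio of their rates of decrease.

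Section 2 reduces solutions of type $n$ to slowly oscillating solutions of an auxiliary equation and gives a priori estimates. Section 3 establishes the logarithmic law above. In Section 4 we construct the nonlinearity, and in Section 5 we show that the branches reach every amplitude. Section 6 completes the proofs. The Appendix contains an estimate for a linear equation, which is needed in Section 3.

Two of our tools are classical. Changing the delay by a multiple of the period is a well-known device, see for example \cite{LN2}. The constant $1/e$ and the estimate \eqref{half} come from oscillation theory \cite{Gyori-Ladas}.

The folds in Corollary \ref{cor}.(i) are folds in a topological sense. We do not verify the nondegeneracy conditions of a saddle-node bifurcation as in \cite{GV}, and we give no upper bound for the number of orbits. Our nonlinearities are strongly asymmetric and have large slope at $0$. Uniqueness for particular functions, such as a translate of $\tanh$, is not decided here.

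\section{The arches of a periodic solution}

Fix $\mu\ge0$, $\eta\in\{1,-1\}$ and $n\ge1$. Let $\phi$ be a continuous function with $\phi(0)=0$, and let $p$ be a periodic solution of type $n$ of
\begin{equation}\label{Eqphi}
\dot x(t)=-\mu x(t)+\eta K\phi(x(t-1)).
\end{equation}
We assume that
\begin{equation}\label{sector}
0<\underline k\le\frac{\phi(\xi)}{\xi}\le\overline k\qquad\text{for }0<|\xi|\le\|p\|.
\end{equation}
By \eqref{type} we have $0<\sigma<T/2$, and hence
\begin{equation}\label{Tbound}
\frac{2}{2n+1}<T<2\qquad\text{and}\qquad\sigma<1.
\end{equation}

Set $v(t)=e^{-\eta\mu t}p(-\eta t)$. Since $1=nT-\eta\sigma$, we have $p(-\eta t-1)=p(-\eta(t-\sigma))$. Differentiation gives
\begin{equation}\label{Eqv}
\dot v(t)=-b(t-\sigma)v(t-\sigma),\qquad b(t)=Ke^{-\eta\mu\sigma}\,\frac{\phi(p(-\eta t))}{p(-\eta t)}.
\end{equation}
The values of $b$ at the zeros of $v$ play no role. Consecutive zeros of $v$ are more than $\sigma$ apart. So \eqref{Eqv} shows that all zeros of $v$, and hence of $p$, are simple.

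An \emph{arch} is the restriction of $v$ to an interval between consecutive zeros. Its \emph{height} is the maximum of $|v|$ on that interval. Its \emph{gain} is the height of the next arch divided by its own height. As $v(t+T)=e^{-\eta\mu T}v(t)$, all positive arches have the same gain $G_+$, all negative arches have the same gain $G_-$, and
\begin{equation}\label{product}
e^{-2\mu}\le G_+G_-=e^{-\eta\mu T}\le e^{2\mu}.
\end{equation}

When we study a single arch, we translate time and change the sign of $v$ so that the arch is positive and its domain is $[0,\ell]$. By \eqref{Eqv}, $\dot v>0$ on $[0,\sigma)$ and $\dot v<0$ on $(\sigma,\ell+\sigma)$. So the heights of this arch and of the next one are
\begin{equation}\label{heights}
M=v(\sigma)=\int_0^{\ell-\sigma}bv\,dt\qquad\text{and}\qquad M'=-v(\ell+\sigma)=\int_{\ell-\sigma}^{\ell}bv\,dt.
\end{equation}

\begin{prop}\label{prop:arch}
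Consider an arch of length $\ell$ and gain $G$ on which $0<\underline b\le b\le\overline b$. Then

(i) $\ell-\sigma\ge1/\overline b$;

(ii) $G\le\overline b\sigma\min\{1,e^{-\underline b(\ell-3\sigma)}\}$;

(iii) $1+G\ge\underline b\,\min\bigl\{\sigma/4,\ \sqrt{\sigma/(8\overline b)}\,\bigr\}$.
\end{prop}

\begin{proof}
Statement (i) and the bound $G\le\overline b\sigma$ follow from \eqref{heights} and $v\le M$.

Suppose that $\ell\ge3\sigma$. For $t\in(2\sigma,\ell)$ we have $v(t-\sigma)\ge v(t)$, so $\dot v(t)\le-\underline b\,v(t)$. Therefore $v\le Me^{-\underline b(\ell-3\sigma)}$ on $[\ell-\sigma,\ell]$, and (ii) follows from \eqref{heights}.

For (iii), note that $M+M'\ge\underline b\int_0^\ell v\,dt$. Define $d\in(0,\ell-\sigma)$ by $v(\sigma+d)=M/2$. Then $\int_\sigma^{\sigma+d}v\,dt\ge dM/2$, which proves (iii) if $d\ge\sigma/2$. If $d<\sigma/2$, then $M/2=\int_0^dbv\,dt\le\overline b\,d\,v(d)$, and so
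\[
\int_d^\sigma v\,dt\ge\frac\sigma2\,v(d)\ge\frac{\sigma M}{4\overline b\,d}.
\]
The geometric mean of the two lower bounds for $\int_0^\ell v\,dt$ is $M\sqrt{\sigma/(8\overline b)}$.
\end{proof}

\begin{prop}\label{prop:apriori}
We have $K\overline k\ge\sqrt{\mu^2+\pi^2/4}$. Moreover, there is $c>0$, depending only on $\mu$, $n$, $\underline k$ and $\overline k$, such that
\[
K\le1/c,\qquad\sigma\ge c,\qquad\ell_\pm-\sigma\ge c,\qquad\min\{\max p,-\min p\}\ge c\|p\|.
\]
\end{prop}

\begin{proof}
Consecutive zeros of $p$ are less than $2$ apart. So Wirtinger's inequality and \eqref{Eqphi} give
\[
\left(\mu^2+\frac{\pi^2}4\right)\int_0^Tp^2\,dt\le\int_0^T(\dot p+\mu p)^2\,dt\le K^2\overline k^{\,2}\int_0^Tp^2\,dt,
\]
which is the first statement.

We apply Proposition \ref{prop:arch} with $\underline b=Ke^{-\eta\mu\sigma}\underline k$ and $\overline b=Ke^{-\eta\mu\sigma}\overline k$. Below, ``bounded'' means bounded in terms of $\mu$, $n$, $\underline k$ and $\overline k$.

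By \eqref{product}, one of the two gains is at most $e^\mu$. Statement (iii) for the corresponding arch yields $\underline b\sigma\le8(1+e^\mu)^2\,\overline k/\underline k$. Thus $\overline b\sigma$ is bounded too. One of the two arches has length at least $T/2$, so by (ii),
\[
e^{-2\mu}\le G_+G_-\le(\overline b\sigma)^2\min\{1,e^{-\underline b(T/2-3\sigma)}\}.
\]
This shows that $\underline bT$ is bounded. By \eqref{Tbound}, $K$ and $\overline b$ are bounded. The same inequality gives $\sigma\ge e^{-\mu}/\overline b$, and (i) gives $\ell_\pm-\sigma\ge1/\overline b$.

Finally, both gains are at most $\overline b\sigma$, so the heights of consecutive arches have bounded ratios. On an interval of length $T$ the factor $e^{-\eta\mu t}$ varies by a factor of at most $e^{2\mu}$. Hence $\max p$ and $-\min p$ have bounded ratios as well.
\end{proof}

\begin{prop}\label{prop:compact}
Let $\phi_j$, $j\ge1$, be continuous functions that satisfy \eqref{sector} for $0<|\xi|\le1$ with common constants and converge to $\phi$ uniformly on $[-1,1]$. Let $p_j$ be a periodic solution of type $n$ of \eqref{Eqphi} for $\phi_j$ and $K_j$, with period $T_j$ and amplitude $1$.

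Then, along a subsequence, $K_j\to K>0$, $T_j\to T$, and $p_j\to p$ in $C^1$ on compact intervals. The limit $p$ is a periodic solution of type $n$ of \eqref{Eqphi} for $\phi$ and $K$, with period $T$.
\end{prop}

\begin{proof}
The convergence along a subsequence, and the equation for $p$, follow from \eqref{Tbound}, Proposition \ref{prop:apriori} and the Arzel\`a--Ascoli theorem. We may assume that the zeros of $p_j$ converge too. By Proposition \ref{prop:apriori}, the inequalities \eqref{type} hold for the limits of $\sigma$ and $\ell_\pm$, and the limits of all heights are positive. It remains to show that $p$ has no further zeros.

Consider the limit of an arch, normalized as before. The limit function $v$ satisfies \eqref{Eqv} and \eqref{heights}. It is nonnegative on $[0,\ell]$, nondecreasing on $[0,\sigma]$ and nonincreasing on $[\sigma,\ell]$. If $v(\ell-\sigma)=0$, then $v$ vanishes on $[0,\ell-\sigma]$ or on $[\ell-\sigma,\ell]$. Then $M=0$ or $M'=0$, which is impossible. Hence $\dot v(\ell)\ne0$. The same argument for the preceding arch gives $\dot v(0)\ne0$. By the monotonicity properties, $v>0$ on $(0,\ell)$.
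\end{proof}

\section{The piecewise linear equation obeys a logarithmic law}

For $r\ge1$, set $\psi_r(\xi)=r\xi$ if $\xi\ge0$, and $\psi_r(\xi)=\xi$ if $\xi<0$. We consider
\begin{equation}\label{EqPL}
\dot x(t)=-\mu x(t)+\eta\kappa\,\psi_r(x(t-1)),\qquad\kappa>0.
\end{equation}

\begin{prop}\label{prop:log}
Let $\mu\ge0$, $n\ge1$ and $\delta>0$. There is $r_0>1$ such that if $r\ge r_0$ and \eqref{EqPL} has a periodic solution of type $n$, then
\[
\left|\frac{e\kappa}{n\log r}-1\right|<\delta.
\]
\end{prop}

\begin{proof}
We use the notation of Section 2 and let $r\to\infty$. All estimates are uniform with respect to $\kappa$ and the solution.

The coefficient $b$ in \eqref{Eqv} equals $b_0=\kappa e^{-\eta\mu\sigma}$ on the negative arches and $rb_0$ on the positive arches. Put
\[
\beta=b_0\sigma,\qquad L_\pm=b_0\ell_\pm.
\]
Proposition \ref{prop:A} of the Appendix applies to the negative arches, with $L=L_-$ and $G=G_-$.

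\emph{1. The negative arch is long.} By Proposition \ref{prop:A}.(i), $\beta>1/e$. Proposition \ref{prop:arch}.(iii) gives
\[
1+G_+\ge\min\bigl\{r\beta/4,\sqrt{r\beta/8}\,\bigr\}\to\infty.
\]
By \eqref{product}, $G_-\to0$. Hence Proposition \ref{prop:A}.(ii) implies that $L_->5\beta/2$ for large $r$. Then $\beta<2$ by Proposition \ref{prop:A}.(iii).

\emph{2. The positive arch is short, and its gain is of order $r$.} For large $r$, Proposition \ref{prop:arch}.(ii) yields
\[
1\le G_+\le r\beta\min\{1,e^{-r(L_+-3\beta)}\}.
\]
So $G_+\le2r$ and $L_+\le3\beta+\log(r\beta)/r\le4\beta<8$.

Place a positive arch on $[0,\ell_+]$, and let $M$ be its height. Since $\ell_->2\sigma$, the function $|v|$ decreases on $[-\sigma,0]$. Thus $\dot v(t)=b_0|v(t-\sigma)|$ decreases on $[0,\sigma]$. So $v$ is concave there, and $\int_0^\sigma v\,dt\ge\sigma M/2$. Adding the two formulas in \eqref{heights}, we get $1+G_+\ge r\beta/2\ge r/(2e)$. Altogether, $\log G_+=\log r+O(1)$.

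\emph{3. The balance of the two gains.} By \eqref{product}, $\log G_-=-\log r+O(1)$. Proposition \ref{prop:A}.(iii) gives, for each $\theta>0$,
\[
|eL_--\log r|\le\theta L_-+O(1).
\]
As $\theta$ is arbitrary, $eL_-/\log r\to1$. Therefore
\[
b_0T=L_++L_-=(1+o(1))\,\frac{\log r}{e}.
\]
Since $T<2$, it follows that $b_0\to\infty$ and $\sigma=\beta/b_0\to0$. Hence $T=(1+\eta\sigma)/n\to1/n$ and $\kappa/b_0\to1$. This proves that $e\kappa/(n\log r)\to1$.
\end{proof}

\section{The nonlinearity $f_\eps$}

Let $\mu$, $N$, $\delta$ and $\gamma$ be as in Theorem \ref{main}. In this section we assume that $\gamma\in C^\infty([0,1])$. Choose $r_0>1$ so that Proposition \ref{prop:log} holds for all $n\le N$ and both values of $\eta$.

\emph{1. The two slopes.} Fix $c_1>\max|\gamma'/\gamma|$. For $s\in[0,1]$, define
\begin{equation}\label{slopes}
\rho(s)=e^{c_1(1-s)}\log r_0,\qquad k_-(s)=\frac{\rho(s)}{e\,\gamma(s)},\qquad k_+(s)=e^{\rho(s)}k_-(s).
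\end{equation}
Then $k_+/k_-\ge r_0$. The functions $\lambda_\pm=\log k_\pm$ satisfy
\[
\lambda_-'=-c_1-\gamma'/\gamma<0\qquad\text{and}\qquad\lambda_+'=\lambda_-'-c_1\rho<0.
\]

\emph{2. A change of parameter.} Hypothesis (H) requires that $\log(f(\xi)/\xi)$ be a concave function of $\log|\xi|$ on each half-line. We achieve this by reparametrizing $\lambda_\pm$. Fix $c_2>0$ so large that $\lambda_\pm''+c_2\lambda_\pm'<0$ on $[0,1]$, and put $u(s)=-e^{-c_2s}$. Define $g_\pm$ on $[u(0),u(1)]\subset[-1,0)$ by
\[
g_\pm(u(s))=-\frac{\lambda_\pm'(s)}{u'(s)}=-\frac{e^{c_2s}}{c_2}\,\lambda_\pm'(s).
\]
By the choice of $c_2$, we have $g_\pm>0$ and $g_\pm'>0$.

Let $\lambda_0=\lambda_+(0)+1$. Extend $g_\pm$ to positive $C^\infty$ functions on $\R$ with $g_\pm'>0$, so that $g_\pm(u)=e^{-u^2}$ near $-\infty$, $g_\pm(u)=u$ near $+\infty$, and
\[
\int_{-\infty}^{-1}g_\pm(u)\,du=\lambda_0-\lambda_\pm(0).
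\]
The last condition can be met. Indeed, its right hand side is positive, the extensions with the other properties form a convex set, and their integrals over $(-\infty,-1]$ can be arbitrarily small and arbitrarily large. The functions
\[
\Lambda_\pm(u)=\lambda_0-\int_{-\infty}^ug_\pm(y)\,dy
\]
then satisfy $\Lambda_\pm(u(s))=\lambda_\pm(s)$ for $s\in[0,1]$.

\emph{3. The definition of $f_\eps$.} For $\eps>0$, set $f_\eps(0)=0$ and
\begin{equation}\label{feps}
f_\eps(\xi)=\xi\exp\left(\lambda_0-\int_{-\infty}^{\eps\log|\xi|}\frac{1-e^{-\eps g_\pm(y)}}{\eps}\,dy\right)\qquad\text{for }\xi\ne0,
\end{equation}
where $\pm$ is the sign of $\xi$. Also set
\[
A_\eps(s)=e^{u(s)/\eps}\in(0,1)\qquad\text{for }s\in[0,1].
\]

\begin{prop}\label{prop:f}
The function $f_\eps$ satisfies (H). For $0<|\xi|\le1$,
\begin{equation}\label{close}
0\le\log\frac{f_\eps(\xi)}{\xi}-\Lambda_\pm(\eps\log|\xi|)\le\frac\eps2\int_{-\infty}^0g_\pm^2\,dy.
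\end{equation}
In addition, $f_\eps$ satisfies \eqref{sector} for $0<|\xi|\le1$ with constants independent of $\eps$.
\end{prop}

\begin{proof}
Logarithmic differentiation of \eqref{feps} gives
\[
h(\xi)=\frac{\xi f_\eps'(\xi)}{f_\eps(\xi)}=\exp\bigl(-\eps g_\pm(\eps\log|\xi|)\bigr).
\]
This is positive, and it is strictly decreasing in $|\xi|$ on each half-line.

Near $0$ we have $g_\pm(\eps\log|\xi|)=\exp(-\eps^2\log^2|\xi|)$. This function and all its derivatives tend to $0$ faster than any power of $|\xi|$. Hence $(h(\xi)-1)/\xi$ extends to a $C^\infty$ function on $\R$. It is the derivative of $\log(f_\eps(\xi)/\xi)$, so $f_\eps\in C^\infty$, and $f_\eps'(0)=e^{\lambda_0}>0$. For large $|\xi|$ we have $h(\xi)=|\xi|^{-\eps^2}$. Thus $f_\eps'/f_\eps=h/\xi$ is integrable at $\pm\infty$, and $f_\eps$ is bounded.

Estimate \eqref{close} follows from $0\le a-(1-e^{-a})\le a^2/2$ for $a\ge0$. By \eqref{feps} and \eqref{close}, we may take $\overline k=e^{\lambda_0}$ and $\underline k=\min\{e^{\Lambda_+(0)},e^{\Lambda_-(0)}\}$.
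\end{proof}

\begin{prop}\label{prop:follow}
For all sufficiently small $\eps>0$, statement (i) of Theorem \ref{main} holds with $f=f_\eps$ and $A=A_\eps$.
\end{prop}

\begin{proof}
Suppose not. Then for some $\eta$ and some $n\le N$ there are $\eps_j\to0$, $s_j\to s$ in $[0,1]$, and periodic solutions of type $n$ of \eqref{Eq}, for $f=f_{\eps_j}$ and $K=K_j$, with amplitudes $a_j=A_{\eps_j}(s_j)$, such that
\[
\left|\frac{K_j}{n\gamma(s_j)}-1\right|\ge\delta.
\]
After division by $a_j$, they become solutions of \eqref{Eqphi} with amplitude $1$ for
\[
\phi_j(\xi)=f_{\eps_j}(a_j\xi)/a_j.
\]
By Proposition \ref{prop:f}, the functions $\phi_j$ satisfy \eqref{sector} for $0<|\xi|\le1$ with common constants.

We have $\eps_j\log|a_j\xi|=u(s_j)+\eps_j\log|\xi|\to u(s)$. So \eqref{close} gives $\phi_j(\xi)/\xi\to k_\pm(s)$, uniformly on compact subsets of $[-1,1]\setminus\{0\}$. Together with $|\phi_j(\xi)|\le\overline k|\xi|$, this shows that
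\[
\phi_j\to k_-(s)\,\psi_r\quad\text{uniformly on }[-1,1],\qquad r=e^{\rho(s)}\ge r_0.
\]
By Proposition \ref{prop:compact}, we may assume that $K_j\to K$ and that \eqref{EqPL} has a periodic solution of type $n$ for $\kappa=Kk_-(s)$. By \eqref{slopes},
\[
\frac{e\kappa}{n\log r}=\frac{K}{n\gamma(s)}.
\]
The right hand side differs from $1$ by at least $\delta$, which contradicts Proposition \ref{prop:log}.
\end{proof}

\section{The branches reach every amplitude}

We use the global Hopf bifurcation theorem in the following form, see Theorems 3.2 and 3.3 of \cite{Wu}, and also \cite{Chow-MP}.

Consider a smooth delay equation with a parameter $\alpha\in\R$, and assume that $0$ is never a characteristic root at an equilibrium. Represent a $T$-periodic solution $x$, where $T$ need not be minimal, by the triple
\[
(x(T\,\cdot),\alpha,T)\in C(\R/\mathbb Z,\R)\times\R\times(0,\infty).
\]
Let $\Sigma$ be the closure of the set of those triples that represent nonconstant solutions. A \emph{center} is a triple $(\xi,\alpha,T)$ such that $\xi$ is an equilibrium with a characteristic root $2\pi im/T$ for some integer $m\ge1$. Assume that all centers are isolated. If, at some center, $2\pi i/T$ is a simple root that crosses the imaginary axis transversally as $\alpha$ varies, then this center belongs to $\Sigma$. Moreover, its component in $\Sigma$ is unbounded or contains another center.

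Let $f$ satisfy (H). Then $0<f(\xi)/\xi\le f'(0)$ for $\xi\neq0$. By Proposition \ref{prop:apriori}, solutions of type $n$ can exist only if
\begin{equation}\label{Klower}
Kf'(0)\ge\sqrt{\mu^2+\pi^2/4}.
\end{equation}
So we lose nothing by writing $K=\mu/f'(0)+e^\alpha$ with $\alpha\in\R$.

A nonzero equilibrium $\xi$ of \eqref{Eq} can exist only for $\eta=1$. It satisfies $0<Kf'(\xi)=\mu h(\xi)<\mu$, so it has no characteristic roots on the imaginary axis.

The characteristic equation at $0$ is $z+\mu=\eta Kf'(0)e^{-z}$, and $z=0$ is not a root. A number $i\omega$ with $\omega>0$ is a root if and only if $Kf'(0)=|\mu+i\omega|$ and
\[
\Theta(\omega):=\omega+\arg(\mu+i\omega)
\]
is an even multiple of $\pi$ for $\eta=1$, or an odd multiple of $\pi$ for $\eta=-1$. Here $\Theta$ is strictly increasing and $\arg(\mu+i\omega)\in(0,\pi/2]$. Hence the centers are isolated. These roots are simple, and they cross the imaginary axis transversally because
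\[
\operatorname{Re}\frac{dz}{dK}=\operatorname{Re}\frac{\mu+i\omega}{K(1+\mu+i\omega)}>0.
\]

Define $\omega_n$ by $\Theta(\omega_n)=2n\pi$ if $\eta=1$, and by $\Theta(\omega_n)=(2n+1)\pi$ if $\eta=-1$. Let $Z_n$ be the center at $0$ with $Kf'(0)=|\mu+i\omega_n|$ and $T=2\pi/\omega_n$.

As $Kf'(0)>\mu$, Fourier expansion shows that every nonzero periodic solution of the linearization at $0$ is a sinusoid. By \eqref{type}, such a solution is of type $n$ if and only if $\eta(2n\pi-\omega)\in(0,\pi)$ for its frequency $\omega$. This holds exactly when $\omega=\omega_n$.

\begin{prop}\label{prop:branch}
Assume (H), and let $\mathcal C_n$ be the component of $Z_n$ in $\Sigma$. Every element of $\mathcal C_n\setminus\{Z_n\}$ represents a periodic solution of type $n$, and the amplitude takes every value in $[0,\infty)$ on $\mathcal C_n$.
\end{prop}

\begin{proof}
Let $\mathcal P_n\subset\Sigma$ consist of $Z_n$ and of the triples that represent solutions of type $n$ with their minimal periods.

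\emph{1. The set $\mathcal P_n$ is closed.} Take a convergent sequence in $\mathcal P_n\setminus\{Z_n\}$, with amplitudes $a_j\to a$. Divide the solutions by $a_j$ and apply Proposition \ref{prop:compact} with $\phi_j(\xi)=f(a_j\xi)/a_j$. If $a>0$, then the limit of the sequence is of type $n$. If $a=0$, then $\phi_j(\xi)\to f'(0)\xi$, and we obtain a solution of type $n$ of the linearization at $0$. In this case the sequence tends to $Z_n$.

\emph{2. The set $\mathcal P_n$ is open in $\Sigma$.} By \eqref{Eq}, convergence in $\Sigma$ implies convergence in $C^1$. A solution of type $n$ has simple zeros, and the inequalities in \eqref{type} are strict. So all elements of $\Sigma$ near such a solution are of type $n$.

Next, let nonconstant solutions tend to $Z_n$, and divide them by their amplitudes. Along a subsequence they converge in $C^1$ to a nonzero periodic solution of the linearization at $0$, that is, to a sinusoid with frequency $\omega_n$. Hence all nonconstant solutions in some neighborhood of $Z_n$ are of type $n$. By Step 1, $\mathcal P_n$ contains a neighborhood of $Z_n$ in $\Sigma$.

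\emph{3. The conclusion.} Steps 1 and 2 give $\mathcal C_n\subseteq\mathcal P_n$. So $Z_n$ is the only center in $\mathcal C_n$, and $\mathcal C_n$ is unbounded. By \eqref{Tbound}, \eqref{Klower} and Proposition \ref{prop:apriori}, $T$ and $\alpha$ stay in compact subsets of $(0,\infty)$ and $\R$ on any part of $\mathcal P_n$ with bounded amplitude. Therefore the amplitude is unbounded on $\mathcal C_n$. As it is continuous and vanishes at $Z_n$, it takes all values in $[0,\infty)$.
\end{proof}

\section{The proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Choose a positive $\tilde\gamma\in C^\infty([0,1])$ with $|\tilde\gamma/\gamma-1|<\delta/3$. Carry out the construction of Section 4 for $\tilde\gamma$ and $\delta/3$, and set $f=f_\eps$ and $A=A_\eps$ with a sufficiently small $\eps$. By Proposition \ref{prop:f}, $f$ satisfies (H). Since $(1+\delta/3)^2<1+\delta$ and $(1-\delta/3)^2>1-\delta$, statement (i) follows from Proposition \ref{prop:follow}. Statement (ii) is Proposition \ref{prop:branch}.

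\emph{Step 2.} Let $\bar K$ satisfy the inequalities in (iii), and assume that $\gamma(s_1)<\gamma(s_2)$. Let $a$ denote the amplitude. By (i), the elements of $\mathcal C_n$ satisfy $K<\bar K$ if $a=A(s_1)$, and $K>\bar K$ if $a=A(s_2)$. The sets
\[
\{a<A(s_1)\}\cup\{a<A(s_2),\ K<\bar K\}
\]
and
\[
\{a>A(s_2)\}\cup\{a>A(s_1),\ K>\bar K\}
\]
are open and disjoint, and both meet $\mathcal C_n$. So they cannot cover the connected set $\mathcal C_n$. A point of $\mathcal C_n$ that lies in neither of them has $K=\bar K$ and $A(s_1)<a<A(s_2)$. If $\gamma(s_1)>\gamma(s_2)$, we reverse the inequalities for $K$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $N\ge2$. Let $s_i=i/(2N)$ for $0\le i\le2N$. Let $\gamma$ be linear between these points, with $\gamma(s_i)=2$ for even $i$ and $\gamma(s_i)=1/(3N)$ for odd $i$. Apply Theorem \ref{main} with $\delta/3$ in place of $\delta$, and set $I_j=(A(s_{2j-2}),A(s_{2j}))$.

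\emph{Step 1.} Fix $\eta$, $n$ and $j$. By Propositions \ref{prop:compact} and \ref{prop:branch}, $K$ attains a minimum $K^*$ on the set of solutions of type $n$ with amplitude in the closure of $I_j$. By Theorem \ref{main}.(i)--(ii),
\[
\left(1-\frac\delta3\right)\frac n{3N}<K^*<\left(1+\frac\delta3\right)\frac n{3N}<\frac12.
\]
Solutions whose amplitude is an end point of $I_j$ have $K>4/3$. So the minimum is attained at an amplitude in $I_j$.

Let $K\in[(1+\delta)K^*,1]$. Since $(1+\delta)(1-\delta/3)\ge1+\delta/3$, Theorem \ref{main}.(iii) applies to each of the pairs $s_{2j-2},s_{2j-1}$ and $s_{2j-1},s_{2j}$. It gives two periodic orbits with different amplitudes in $I_j$. This proves (i), and (ii) follows because $(1+\delta)K^*<1$.

\emph{Step 2.} Let $K=1$ and $\eta=1$. By Step 1, there are solutions $p$ and $q$ of type $1$ with $\|p\|<A(s_1)$ and $A(s_2)<\|q\|<1$. Recall that $f=f_\eps$ and $A=A_\eps$, where $\eps$ may be taken as small as we wish. As $\eps\to0$, we have $A_\eps(s_2)/A_\eps(s_1)\to\infty$, while the constant $c$ in Proposition \ref{prop:apriori} stays fixed by Proposition \ref{prop:f}. So we may assume that
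\[
\max q>\|p\|\qquad\text{and}\qquad\min q<-\|p\|.
\]
The period of $q$ is less than $2$. Hence, after a translation of time, $q$ attains both extrema in $[-1,0]$.

Suppose that $q_0$ lies in the closure of $W^u(0)$. Then there is a solution $x\colon\R\to\R$ that tends to $0$ as $t\to-\infty$ and takes values above $\|p\|$ and below $-\|p\|$ in $[-1,0]$. For $\vartheta\in\R$, put $y(t)=x(t)-p(t+\vartheta)$.

Let $V(\varphi)$ be the number of sign changes of $\varphi\in C\setminus\{0\}$, rounded up to an even number. The function $y$ is the difference of two distinct solutions, and $f'>0$. Therefore $t\mapsto V(y_t)$ is nonincreasing, and $y(t)=y(t-1)=0$ implies that $V(y_t)<V(y_{t-2})$ or $V(y_t)=\infty$; see \cite{MPS1} or Appendix VI of \cite{KWW}.

The zeros of $p$ are simple, and its period exceeds $1$. As $x(t)$ and $\dot x(t)$ tend to $0$ for $t\to-\infty$, it follows that $V(y_t)\le2$ for all sufficiently negative $t$. On the other hand, $y_0$ changes sign, so $V(y_0)\ge2$. Thus $V(y_t)=2$ for all $t\le0$, and so $(y(t),y(t-1))\ne(0,0)$ for $t\le0$. Since $\vartheta$ is arbitrary, the path
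\[
(-\infty,0]\ni t\mapsto(x(t),x(t-1))
\]
does not meet the closed curve $s\mapsto(p(s),p(s-1))=(p(s),p(s+\sigma))$.

By \eqref{type}, the zeros of the two coordinates of this curve alternate, so the curve winds around the origin. The path comes from the origin and reaches a point whose first coordinate exceeds $\|p\|$. Hence it must meet the curve, a contradiction. This proves (iii), because the global attractor contains every periodic orbit.
\end{proof}

\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}
\section{An arch with a constant coefficient}

Consider an arch of length $\ell$ and gain $G$, as in Section 2, on which $b$ equals a constant $b_0$. Set $\beta=b_0\sigma$ and $L=b_0\ell$.

\begin{prop}\label{prop:A}
The following hold.

(i) $\beta>1/e$.

(ii) If $L\le5\beta/2$, then $G\ge1/(8e)$.

(iii) If $L>5\beta/2$, then $\beta<2$, and for each $\theta>0$,
\[
|\log G+eL|\le\theta L+C_\theta,
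\]
where $C_\theta$ depends only on $\theta$.
\end{prop}

\begin{proof}
After rescaling time, $v$ is positive on $(0,L)$, it vanishes at $0$ and $L$, it satisfies $\dot v>0$ on $[0,\beta)$, and
\[
\dot v(t)=-v(t-\beta)\qquad\text{for }t\in[\beta,L].
\]
Moreover, $M=v(\beta)$ and $M'=\int_{L-\beta}^Lv\,dt$.

\emph{The proof of statement (i).} Let $w=-\dot v/v$ on $(0,L)$. Then $w<0$ on $(0,\beta)$ and $w(\beta)=0$. For $t\in(\beta,L)$,
\begin{equation}\label{w}
w(t)=\frac{v(t-\beta)}{v(t)}=\exp\int_{t-\beta}^tw(s)\,ds,\qquad\dot w(t)=w(t)\bigl(w(t)-w(t-\beta)\bigr).
\end{equation}
So $\dot w>0$ at all points of $(\beta,L)$ with $t\le2\beta$. If $\dot w$ had a first zero $t_1>2\beta$, then we would have $w(t_1)>w(t_1-\beta)$, in contradiction to \eqref{w}. Hence $w$ is strictly increasing on $[\beta,L)$, and \eqref{w} gives $w<e^{\beta w}$ on $(\beta,L)$. Since $w(t)\to\infty$ as $t\to L$, the function $w$ takes the value $e$. Thus $e<e^{\beta e}$, that is, $\beta>1/e$.

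\emph{The proof of statement (ii).} Let $m=\min\{L,2\beta\}$. By Proposition \ref{prop:arch}.(i), $L-\beta\ge1$, and so $m-\beta>1/e$. As $v$ increases on $[0,\beta]$, it is concave on $[\beta,m]$. Therefore $v(t)\ge M(m-t)/(m-\beta)$ on $[\beta,m]$. If $L\le5\beta/2$, then $[L-\beta,L]$ contains the second half of $[\beta,m]$. Integrating over this half, we get $M'\ge M(m-\beta)/8\ge M/(8e)$.

\emph{The proof of statement (iii).} Let $L>5\beta/2$. Then $v$ decreases on $[L-3\beta/2,L]$, so
\begin{equation}\label{half}
v(L-\beta/2)=\int_{L-3\beta/2}^{L-\beta}v\,dt\ge\frac\beta2\,v(L-\beta).
\end{equation}
On the other hand, the monotonicity of $w$ gives
\[
v(L-\beta/2)\le v(L-\beta)\,e^{-\beta w(L-\beta)/2}.
\]
It follows that $\beta<2$ and
\[
w(L-\beta)\le\frac2\beta\log\frac2\beta\le2e\log(2e)<10.
\]
By \eqref{half}, we also have $(\beta^2/4)\,v(L-\beta)\le M'\le\beta\,v(L-\beta)$. Consequently
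\begin{equation}\label{logG}
\left|\log G+\int_\beta^{L-\beta}w\,dt\right|=\left|\log\frac{M'}{v(L-\beta)}\right|\le\log(4e^2).
\end{equation}

It remains to show that $w$ is close to $e$ on most of $[\beta,L-\beta]$. By \eqref{w}, statement (i) and the monotonicity of $w$,
\[
w(t+\beta)\ge e^{\beta w(t)}\ge e^{w(t)/e}\qquad\text{for }\beta\le t<L-\beta.
\]
The function $y\mapsto e^{y/e}-y$ is strictly convex, and it attains its minimum $0$ at $y=e$. So there is $c_\theta>0$ such that $e^{y/e}-y\ge c_\theta$ whenever $|y-e|\ge\theta$.

The set of those $t\in[\beta,L-\beta]$ for which $|w(t)-e|\ge\theta$ consists of at most two intervals. On each of them, $w$ stays in $[0,10]$ and increases by at least $c_\theta$ over every subinterval of length $\beta$. Hence each has length at most $\beta(1+10/c_\theta)$. As $\beta<2$, we conclude that
\[
\left|\int_\beta^{L-\beta}w\,dt-eL\right|\le\theta L+40\left(1+\frac{10}{c_\theta}\right)+4e.
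\]
Together with \eqref{logG}, this proves (iii).
\end{proof}

\end{document}
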